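\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bb}{\mathbf{b}}

\title[Semirandom matchings and loose cycles: a short proof]{Perfect matchings and loose Hamilton cycles\\ in semirandom hypergraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In each round of the 2-offer semirandom process, a player extends a random pair of vertices to a hyperedge of size $s\ge3$. Molloy, Pra\l{}at and Sorkin proved that, asymptotically almost surely, the player can build a perfect matching or a loose Hamilton cycle in linearly many rounds. We give a short proof of both results, for all $s$ at once. It rests on a bipartite graph that expands from one side only, and its only probabilistic tools are a union bound and Chebyshev's inequality. The strategies run in polynomial time.
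\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{The model}
A random hypergraph on $n$ vertices needs on the order of $n\log n$ edges before its last isolated vertex disappears. Semirandom processes ask how much of this cost is saved when a player controls part of each edge. The graph version, suggested by Michaeli, was introduced in~\cite{BHKPSS}, and the hypergraph version in~\cite{BMPR}.

The \textbf{$r$-offer $s$-uniform semirandom model} starts from the empty hypergraph $H_0$ on $[n]=\{1,\dots,n\}$. In \textbf{round} $t$, the player is \textbf{offered} a uniformly random $r$-subset of $[n]$, independent of the past. Knowing the offer and the history, the player extends the offer to an $s$-set, and $H_t$ is $H_{t-1}$ together with this hyperedge.

A \textbf{perfect matching} is a partition of $[n]$ into hyperedges. A \textbf{loose Hamilton cycle} is a cyclic sequence of $n/(s-1)$ hyperedges covering $[n]$, in which consecutive hyperedges share exactly one vertex and all other pairs are disjoint.

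\subsection{Our contribution}
Molloy, Pra\l{}at and Sorkin~\cite{MPS} showed that for $r\le2$ both structures can be built in $O(n)$ rounds. They encode hyperedges as edges of a bipartite graph between single vertices, called apexes, and $(s-1)$-sets, called bases. From this graph they extract a core that is a uniform $k$-out graph from both sides. Covering the vertices outside the core uses up some of its nodes. They therefore block further nodes from use, bound the number blocked, and show that Hall's condition survives every permitted set of deletions. For cycles they must also split and rejoin a system of paths.

Our observation is that it is enough to have expansion \emph{from the apexes}, and to delete \emph{only apexes}. Deleting one apex does not change the neighbourhood of another, so nothing needs protecting. We keep a fixed set of bases matchable throughout. Alternating paths then show that, as long as there is even one apex to spare, linearly many apexes can each be the next to go. Thus a random offer is as useful at the last step as at the first, up to a constant factor.

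This removes the core, the blocking, the robust Hall condition, the surgery on paths, and the separate treatment of $s>3$.

\subsection{Our results}
An event holds \textbf{asymptotically almost surely} (\textbf{a.a.s.}) if its probability is $1-o(1)$ as $n\to\infty$. We reprove the following two statements, which together are Theorems~1--4 of~\cite{MPS}.

\begin{theorem}\label{thm:pm}
Let $s\ge3$ and $r\in\{1,2\}$. There are a constant $C$ and a strategy in the $r$-offer $s$-uniform model such that, for $n$ divisible by $s$, a.a.s.\ $H_{Cn}$ has a perfect matching.
\end{theorem}

\begin{theorem}\label{thm:hc}
Let $s\ge3$ and $r\in\{1,2\}$. There are a constant $C$ and a strategy in the $r$-offer $s$-uniform model such that, for $n$ divisible by $s-1$, a.a.s.\ $H_{Cn}$ has a loose Hamilton cycle.
\end{theorem}

As in~\cite{MPS}, the strategies are explicit and produce the matching or cycle in polynomial time. The only nontrivial computation is maximum bipartite matching. Parameters are chosen for ease of checking, and our $C$ is much larger than the value $241$ found in~\cite{MPS} for 3-uniform matchings.

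\subsection{Outline}
Section~\ref{sec:background} fixes conventions and identifies the ideas we borrow. Section~\ref{sec:lemmas} proves three lemmas. Theorem~\ref{thm:pm} is deduced in Section~\ref{sec:pm}, and Theorem~\ref{thm:hc} in Section~\ref{sec:hc}.

\section{Background}\label{sec:background}

First, some conventions. We assume $r=2$, since a player offered one vertex can pick a second at random. To \emph{ignore} an offer is to extend it arbitrarily and never use the result. To \emph{wait} for a pair of a given kind is to ignore offers until such a pair arrives. Ignored offers count as rounds. Throughout, $s$ is fixed, $n$ is large, and implied constants depend only on $s$.

\medskip

For graphs, a perfect matching or Hamilton cycle can be built in linear time by simulating a random $k$-out graph~\cite{BHKPSS}. Faster adaptive strategies were given by Gao, MacRury and Pra\l{}at~\cite{GMP1,GMP2}. These end with a clean-up stage: when $\ell$ defects remain, the player prepares about $\sqrt{n\ell}$ vertices, any of which allows a repair if it is offered. Frieze and Sorkin~\cite{FS} call such preparations ``stubs'', and the ``seeded'' cells of~\cite{MPS} play a similar part. Section~\ref{sec:hc} uses the same birthday-paradox idea. For the 2-offer theorems, we know of no earlier proof other than that of~\cite{MPS}.

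\medskip

The graph of apexes and bases, and its use as an absorber, come from~\cite{MPS}. The union bound in Lemma~\ref{lem:exp} is the standard one for random expanders, going back to Pinsker~\cite{Pinsker}; a related calculation verifies Hall's condition in~\cite{MPS}. Lemma~\ref{lem:switch} adapts the matching analogue of P\'osa's rotation argument~\cite{Posa}, familiar from the study of perfect matchings in random graphs (see~\cite[Chapter~6]{FK}). Absorbing with a sparse bipartite graph that stays matchable after deletions from one side is an idea of Montgomery~\cite{Mont}. His graphs tolerate every deletion of a given size from a designated set, whereas we need only many choices for the next deletion.

No result from these works is assumed below.

\section{Outline, and lemmas on a reservoir}\label{sec:lemmas}

Both strategies have three phases. \textbf{Phase 1} builds one or more \emph{reservoirs}, structures from which vertices can be drawn one at a time, always with linearly many choices. \textbf{Phase 2} covers all other vertices by hyperedges whose offered pairs are drawn from the reservoirs. \textbf{Phase 3} takes no rounds: it covers what is left of the reservoirs with hyperedges from Phase~1.

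Put
\[
m=\left\lfloor\frac{n}{100s}\right\rfloor,\qquad p=\frac{m^2}{n^2}=\Theta(1).
\]
An offer falls in a given set of $q$ pairs with probability at least $q/n^2$. Call a wait \emph{short} if at least $m^2$ pairs would end it, so that each round ends it with probability at least $p$.

\begin{lemma}[waiting]\label{lem:wait}
Let $p_1,\dots,p_K\in(0,1]$ be deterministic, with $\sum_i 1/p_i=O(n)$ and $\max_i 1/p_i=o(n)$. Consider a sequence of at most $K$ waits in which, whatever the history, each round of the $i$th wait ends it with probability at least $p_i$. Then a.a.s.\ these waits take $O(n)$ rounds in total. In particular, this holds for $O(n)$ short waits.
\end{lemma}

\begin{proof}
The total is stochastically dominated by a sum of independent geometric variables with parameters $p_i$. This sum has mean $\mu=\sum 1/p_i=O(n)$ and variance at most $\sum 1/p_i^2=o(n^2)$. By Chebyshev's inequality it is a.a.s.\ at most $\mu+n$.
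\end{proof}

Let $W\subseteq[n]$ with $|W|\ge\lfloor n/3\rfloor$. Fix a family $B_0$ of $4m$ disjoint $(s-1)$-subsets of $W$, called \emph{bases}. Let $A_0$ be the set of the other vertices of $W$, called \emph{apexes}.

\begin{lemma}[expansion]\label{lem:exp}
A.a.s., in $O(n)$ rounds the player can obtain a set $A$ of all but $m$ of the apexes, and a bipartite graph $G$ with parts $A$ and $B_0$, such that $\{a\}\cup\bb$ is a hyperedge for each edge $a\bb$ of $G$, and
\begin{equation}\label{eq:exp}
|N_G(R)|\ge\min\{|R|,2m\}\qquad\text{for all }R\subseteq A.
\end{equation}
\end{lemma}

\begin{proof}
Fix an integer $k$ with $2^{k-3}\ge200s$, so that $2^{k-3}\ge e^2n/(4m)$. Call an apex \emph{full} once it has $k$ edges, counted with multiplicity. While more than $m$ apexes are not full, wait for an offer consisting of a non-full apex $a$ and a vertex of some base $\bb$. Build the hyperedge $\{a\}\cup\bb$ and record the edge $a\bb$. This takes at most $kn$ short waits, so Lemma~\ref{lem:wait} applies. Let $A$ be the set of full apexes at the end, and let $G$ consist of their edges.

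Whether an offer of an apex and a base vertex is accepted depends only on that apex and the apexes accepted earlier. So, conditioned on the whole sequence of accepted apexes, which determines $A$, the accompanying bases are independent and uniform in $B_0$.

If \eqref{eq:exp} fails, then for some $1\le j\le2m$ there are $j$ members of $A$ whose $kj$ edges all end in a set of $j$ bases. Using $j/(4m)\le1/2$, the probability of this is at most
\begin{align*}
\sum_{j=1}^{2m}\binom nj\binom{4m}j\Big(\frac j{4m}\Big)^{kj}
&\le\sum_{j=1}^{2m}\bigg(\frac{e^2n}{4m}\Big(\frac j{4m}\Big)^{k-2}\bigg)^{j}\\
&\le\sum_{j=1}^{2m}\Big(\frac j{4m}\Big)^{j}
\le\sum_{j\ge1}\frac j{4m}\,2^{1-j}=\frac1m.\qedhere
\end{align*}
\end{proof}

Given such a graph $G$, fix a maximum matching, and let $B\subseteq B_0$ be the set of bases it covers. Call $S\subseteq A$ \emph{removable} if $G$ has a matching of all of $B$ into $A\setminus S$.

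The player maintains a removable set $S$, initially empty. An apex $a\in A\setminus S$ is \emph{available} if $S\cup\{a\}$ is removable, and to \emph{draw} an available apex is to add it to $S$. The \emph{reservoir} consists of the apexes in $A\setminus S$ and the bases in $B$. Its \emph{surplus} is $\ell=|A\setminus S|-|B|$, so each draw lowers the surplus by one. Three facts follow from the definitions.

\begin{enumerate}[label=(R\arabic*),leftmargin=1.5cm]
\item\label{R:size} The reservoir contains $s|B|+\ell$ vertices. Here $|B|\le4m$, and the initial surplus is at least $|W|-(4s+1)m\ge|W|-n/20$.
\item\label{R:zero} At surplus $0$, the vertices of the reservoir can be partitioned into hyperedges $\{a\}\cup\bb$, one for each $\bb\in B$.
\item\label{R:mono} An apex that ceases to be available never becomes available again, because subsets of removable sets are removable.
\end{enumerate}

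The next lemma is the heart of the proof. It is deterministic, and holds whichever apexes have been drawn.

\begin{lemma}[switching]\label{lem:switch}
A reservoir with surplus $\ell\ge1$ has at least $\ell+2m$ available apexes.
\end{lemma}

\begin{proof}
Take a matching $M$ of $B$ into $A\setminus S$. It has $|B|$ edges, so it is a maximum matching of $G$. Let $F$ be the set of the $\ell$ apexes in $A\setminus S$ that it misses. Let $R\supseteq F$ be the set of apexes reachable from $F$ by $M$-alternating paths in $G$. Every apex on such a path, after the first, is covered by $M$, so the path avoids $S$. Switching $M$ along a path to $a\in R$ gives a matching of $B$ that misses $S\cup\{a\}$. Hence every member of $R$ is available.

Each base in $N_G(R)$ is also reachable from $F$ by an alternating path. It is covered by $M$, as otherwise that path would augment $M$, and its partner lies in $R\setminus F$. Together with \eqref{eq:exp}, this gives
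\[
\min\{|R|,2m\}\le|N_G(R)|\le|R|-\ell.
\]
Since $\ell\ge1$, the minimum must be $2m$, and so $|R|\ge\ell+2m$.
\end{proof}

In particular, the player can lower the surplus to any smaller nonnegative value, without using any rounds, by drawing apexes. A drawn apex no longer belongs to the reservoir.

\section{Matching Strategy and Analysis}\label{sec:pm}

We prove Theorem~\ref{thm:pm}. Let $s$ divide $n$.

\subsection{Phase 1: One reservoir}
Build a reservoir with $W=[n]$, and put $L=n/s-|B|$. Since $0\le2L\le2n/3$, by \ref{R:size} we may lower the surplus to exactly $2L$. The number of vertices outside the reservoir is then
\[
n-s|B|-2L=(s-2)L.
\]
Partition them into sets $X_1,\dots,X_L$ of size $s-2$.

\subsection{Phase 2: Covering the outside vertices}
For $i=1,\dots,L$, wait for an offer $\{u,v\}$ of two apexes that can be drawn one after the other. Draw them, and build the hyperedge $X_i\cup\{u,v\}$.

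The surplus is at least $2$ during each wait. Applying Lemma~\ref{lem:switch} twice shows that at least $(2m)^2/2$ pairs would end the wait, so it is short. By Lemma~\ref{lem:wait}, the phase a.a.s.\ takes $O(n)$ rounds.

\subsection{Phase 3: Covering the reservoir}
The $L$ hyperedges of Phase~2 partition the vertices now outside the reservoir. The surplus is $0$, so \ref{R:zero} completes the perfect matching. This proves Theorem~\ref{thm:pm}.\qed

\section{Loose Hamilton cycles}\label{sec:hc}

We prove Theorem~\ref{thm:hc}. Let $N=n/(s-1)$ be an integer. We lay out the cycle in advance, leaving gaps of two hyperedges each, and close each gap with one apex from each of three reservoirs.

\subsection{Phase 1: Three reservoirs and a layout}
Split $[n]$ into three parts of size at least $\lfloor n/3\rfloor$, and build a reservoir in each. Call the bases of these reservoirs \emph{blocks}. We want the number $\beta$ of blocks to have the same parity as $N$. If it does not, build one hyperedge among the vertices outside the reservoirs, and count it as an extra block. There are at least $3m$ such vertices, so this takes one short wait.

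Put $L=(N-\beta)/2$. Since $\beta\le12m+1$ and $100m\le N\le n/2$, we have $\beta\le L\le n/4$. By \ref{R:size}, each surplus is at least $\lfloor n/3\rfloor-n/20\ge n/4$, so we may lower each to exactly $L$. Call a vertex \emph{spare} if it is now in no reservoir and no block. The number of spare vertices is
\begin{equation}\label{eq:spare}
n-s\beta-3L=(s-1)(2L+\beta)-s\beta-3L=(L-\beta)+2L(s-3).
\end{equation}

Arrange the $\beta$ blocks and $L-\beta$ of the spare vertices in a cyclic sequence of $L$ \emph{pieces}, indexed modulo $L$. If piece $i$ is a block, let $x_i$ and $y_i$ be two distinct vertices in it. Otherwise let $x_i=y_i$ be the piece itself. By \eqref{eq:spare}, the other spare vertices can be partitioned into $2L$ sets of size $s-3$. Use one of these to extend each $\{y_i\}$ to an $(s-2)$-set $P_i$, and one to extend each $\{x_{i+1}\}$ to an $(s-2)$-set $Q_i$.

\emph{Gap $i$} lies between pieces $i$ and $i+1$. To \emph{close} it is to obtain hyperedges
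\begin{equation}\label{eq:gap}
P_i\cup\{u,v\}\qquad\text{and}\qquad\{v,w\}\cup Q_i,
\end{equation}
and to draw $u$, $v$ and $w$ from the first, second and third reservoir respectively.

\subsection{Phase 2: Closing the gaps}
The vertex $v$ in \eqref{eq:gap} must be offered twice, so we keep many candidates for it. A \emph{seed} for gap $i$ is a hyperedge $P_i\cup\{u,v\}$ with $u$ available in the first reservoir and $v$ available in the second. Building a seed does not draw its apexes $u,v$. We maintain a list of seeds, initially empty, no two of which share an apex.

\subsubsection*{Algorithm}
For $\ell=L,L-1,\dots,1$, do the following. At the start, $\ell$ gaps are open and each reservoir has surplus $\ell$. Put $d_\ell=\lceil\sqrt{m/\ell}\,\rceil$.

\begin{enumerate}[label=(H\arabic*),leftmargin=1.5cm]
\item\label{H:sow} While some open gap $i$ has fewer than $d_\ell$ listed seeds, wait for an offer $\{u,v\}$ with $u$ available in the first reservoir, $v$ available in the second, and neither in a listed seed. Build $P_i\cup\{u,v\}$ and list it.
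\item\label{H:close} Wait for an offer $\{v,w\}$, where $v$ is the second-reservoir apex of some listed seed $P_i\cup\{u,v\}$ and $w$ is available in the third reservoir. Build $\{v,w\}\cup Q_i$ and draw $u,v,w$, closing gap $i$.
\item\label{H:strike} Strike from the list the seeds for gap $i$, and any other seed with an apex that is no longer available.
\end{enumerate}

The three draws in \ref{H:close} are legitimate: \ref{H:strike} ensures that $u$ and $v$ are available, and a draw from one reservoir does not affect the others.

\subsubsection*{Analysis}
From $\sqrt x\le\lceil\sqrt x\,\rceil\le1+x$ and $\sum_{\ell\le L}\ell^{-1/2}\le2\sqrt L$ we get
\begin{equation}\label{eq:d}
\sqrt{m\ell}\le\ell d_\ell\le\ell+m,
\qquad
\sum_{\ell=1}^L\sqrt{m/\ell}\le\sum_{\ell=1}^Ld_\ell\le L+2\sqrt{mL}\le n.
\end{equation}

Consider \ref{H:sow}. As $\ell$ falls, $d_\ell$ does not decrease, so no gap has more than $d_\ell$ listed seeds. The list therefore has at most $\ell+m$ members. By Lemma~\ref{lem:switch}, each of the first two reservoirs has at least $m$ available apexes in no listed seed. So every wait in \ref{H:sow} is short.

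Each of these waits creates one seed, which is eventually struck. At most $\sum d_\ell\le n$ seeds are struck because their own gap closes. Charge any other struck seed to one of its apexes that has just become unavailable. Listed seeds share no apexes, so by \ref{R:mono} no apex is charged twice. Hence \ref{H:sow} makes at most $2n$ waits over the whole phase.

In \ref{H:close} there are $\ell d_\ell\ge\sqrt{m\ell}$ choices for $v$ and, by Lemma~\ref{lem:switch}, at least $m$ choices for $w$. So each round ends the wait with probability at least
\[
p_\ell=\frac{m\sqrt{m\ell}}{n^2}=p\sqrt{\ell/m}.
\]
By \eqref{eq:d}, $\sum_\ell1/p_\ell\le n/p=O(n)$. Also $\max_\ell1/p_\ell=O(\sqrt n)$.

Applying Lemma~\ref{lem:wait} to the waits in \ref{H:sow}, and separately to those in \ref{H:close}, we conclude that a.a.s.\ all gaps are closed within $O(n)$ rounds.

\subsection{Phase 3: Completing the cycle}
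Each reservoir now has surplus $0$. By \ref{R:zero}, its remaining apexes extend its bases to disjoint hyperedges, so every block has become a hyperedge. For $i=1,\dots,L$ in turn, write down the hyperedge of piece $i$ if that piece is a block, and then the two hyperedges \eqref{eq:gap} that closed gap $i$.

These $\beta+2L=N$ hyperedges cover $[n]$. Cyclically consecutive ones share exactly one vertex, namely an $x_i$, a $y_i$, or the vertex $v$ of a gap. All other pairs are disjoint, since no apex is drawn twice. They form a loose Hamilton cycle, which proves Theorem~\ref{thm:hc}.\qed

\end{document}
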